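# Leakage and Coordination in Repeated Games with Bounded Recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely repeated games in which each player recalls a bounded number of past stages. For any number of players, we characterize the asymptotic individually rational levels when the recalls have separated orders of magnitude, including exponential separations. The characterization is a single-letter formula with two information constraints. The punishment combines a coordination code with a bound on the leakage to the punished player, which controls his posterior beliefs. As a consequence, we obtain a folk theorem for these games.

## I. Introduction

Bounded recall was proposed as a model of limited rationality by Aumann [1], and its asymptotic study began with Lehrer [2]. The equilibrium payoffs of a repeated game are governed by the *individually rational levels*, the lowest payoffs to which the players can be held by the others. With two players, these levels are well understood. A longer recall brings no advantage unless it is exponentially longer, and a sufficiently large gap lets one player predict the other [2], [3], [4].

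With three or more players, determining the levels is an open problem, and it is the obstacle to a folk theorem [5]. The difficulty is that the punishers, although they randomize independently, may appear correlated to an opponent who forgets. Lehrer [6] studied the correlation created by unequal recalls. Bavly and Neyman [7] showed that a punisher with long recall can correlate punishers with short recall and conceal this from an intermediate opponent. Peretz [5] showed that concealed correlation is possible even with equal recalls. In the other direction, Bavly and Peretz [8] proved that it disappears when the opponent recalls much more than every punisher. To our knowledge, no general formula is known when some punishers recall less than the opponent and others more, or when only some of them can predict him.

We treat the problem as one of *empirical coordination* [9], [10]. Le Treust and Bloch [11] analyze a zero-sum state estimation game by pairing a coordination code with a bound on the leakage, which determines the posterior beliefs of the estimator. Related entropy arguments appear in [3], [12], [13]. In our setting, the state is the random part of the punishers' strategies. The punishers announce it publicly, and the leakage is small because the opponent cannot retain it.

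Our contributions are the following.

- We determine the limit of the individually rational level of a player with recall $m$, whenever each punisher's recall stays away from the three scales $\Theta(\log m)$, $\Theta(m)$ and $e^{\Theta(m)}$ (Theorem II.3).
- When no punisher can predict the opponent, the formula reduces to one entropy inequality. This shows that online correlation of the kind introduced in [7] is optimal (Theorem II.5).
- We deduce a folk theorem for any number of players (Theorem III.1).

At the three critical scales, which include equal recalls, the level can depend on multiplicative constants [4], [5], [8]. There we obtain only bounds (Corollary IV.1), and the exact level remains open.

Section II contains the model and the main result. Section III treats equilibrium payoffs, and Section IV the critical scales. The proofs are in Appendices A–D.

## II. Problem formulation and main result

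### A. Notation

All alphabets are finite and logarithms are natural. Entropy, mutual information and Kullback–Leibler divergence are written $H$, $I$ and $D$. We write $x^n=(x_1,\dots,x_n)$. A product over an empty set of players is a singleton.

### B. Game model

There are finitely many players, and at least two. Player $j$ has an action set $\mathcal A_j$ containing two distinct actions named $0$ and $1$. His payoff function is $g_j:\mathcal A\to[0,1]$, where $\mathcal A=\prod_j\mathcal A_j$. All actions are observed.

**Definition II.1.** A strategy of player $j$ with recall $k_j$ consists of a *table* $\phi_j:\mathcal A^{k_j}\to\mathcal A_j$ and an initial memory in $\mathcal A^{k_j}$. At each stage, he applies the table to his *memory*, which consists of the last $k_j$ action profiles, padded with the initial memory if necessary.

A profile of such strategies induces an eventually periodic play, with limiting average payoffs $\gamma_j$. For $\mathbf k=(k_j)_j$, the individually rational level of player $i$ is
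$$
v_i(\mathbf k)=\min_{(\sigma_j)_{j\ne i}}\ \max_{\sigma_i}\ \mathbb E[\gamma_i],
$$
where the $\sigma_j$ are independent mixtures of strategies with recall $k_j$.

We consider a sequence of profiles $\mathbf k$ along which every $k_j$ tends to infinity. We call $i$ the *opponent* and the other players the *punishers*. We write $m=k_i$ and $g=g_i$.

**Definition II.2.** The recalls are *separated for $i$* if every punisher $j$ belongs to one of the following classes.

| Class | Condition | Joint action |
|---|---|---|
| transparent, $\mathsf T$ | $k_j=o(\log m)$ | $z$ |
| weak, $\mathsf W$ | $\log m=o(k_j)$ and $k_j=o(m)$ | $w$ |
| strong, $\mathsf S$ | $m=o(k_j)$ and $\log k_j=o(m)$ | $s$ |
| clairvoyant, $\mathsf X$ | $m=o(\log k_j)$ | $x$ |

Any class may be empty. We denote the opponent's action by $b$, put $y=(w,s,x)$, and write his payoff as $g(b,z,y)$.

### C. Main result

Let $r=\prod_{j\in\mathsf W}r_j$ be a product distribution with full support on the weak actions, and let $\lambda,\mu\ge0$. For a distribution $Q$ of $(B,Y)$, where $Y=(W,S,X)$, define
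$$
\Psi_{z,r}(Q)=\mathbb E\,g(B,z,Y)+\lambda\big[H(W,S)-H(Y|B)\big]+\mu\Big[\mathbb E\log\frac1{r(W)}-H(Y|B)\Big]. \tag{1}
$$
Then put
$$
\Phi(\lambda,\mu)=\inf_{z,r}\ \max_{q}\ \min_{P}\ \Psi_{z,r}(qP),\qquad v_i^\star=\sup_{\lambda,\mu\ge0}\Phi(\lambda,\mu), \tag{2}
$$
where $q$ is a distribution of $B$ and $P$ is a conditional distribution of $Y$ given $B$.

**Theorem II.3.** *If the recalls are separated for $i$, then $v_i(\mathbf k)\to v_i^\star$.*

Achievability is proved in Appendix A and the converse in Appendix B. The two brackets in (1) are information constraints. The first equals $I(W,S;B)-H(X|W,S,B)$. It requires that whatever the weak and strong players know about the opponent's action be carried by the clairvoyant players' actions. The second charges for making the weak players, whose tables are independent, depart from a product distribution.

**Remark II.4.** We have $0\le v_i^\star\le1$. Indeed, $\Phi(0,0)\ge0$. Moreover, both brackets vanish when $W\sim r$ is independent of $B$ and $(S,X)$ is constant.

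### D. Special case without clairvoyant players

**Theorem II.5.** *If $\mathsf X=\emptyset$, then*
$$
v_i^\star=\min\ \sum_u\mathbb P(U=u)\,\max_b\ \mathbb E\big[g(b,z_u,W,S)\,\big|\,U=u\big]. \tag{3}
$$
*The minimum is over actions $z_u$ and distributions of $(U,W,S)$, where $U$ takes at most three values, such that*
$$
\sum_{j\in\mathsf W}H(W_j|U)\le H(W,S|U). \tag{4}
$$

The proof is in Appendix C. The sufficiency of a condition like (4), with one strong player, goes back to [7]. The new content here is its necessity.

**Remark II.6.** Suppose also that $\mathsf T=\emptyset$. If $\mathsf S=\emptyset$, then (4) forces conditional independence, and (3) is the one-shot minmax, in agreement with [8]. If $|\mathsf W|\le1$, then (4) always holds, and (3) is the correlated minmax.

## III. Equilibrium payoffs

### A. Folk theorem

Let $\mathcal E(\mathbf k)$ be the set of mixed Nash equilibrium payoffs of the game with recalls $\mathbf k$. Let $\mathcal F$ be the convex hull of the stage payoff vectors.

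**Theorem III.1.** *Assume that the recalls are separated for every player, and that some $f\in\mathcal F$ satisfies $f_i>v_i^\star$ for all $i$. Then, in Hausdorff distance,*
$$
\mathcal E(\mathbf k)\longrightarrow\{f\in\mathcal F:\ f_i\ge v_i^\star\text{ for all }i\}.
$$

The proof is in Appendix D. The separation hypothesis holds, for example, if $k_j=\lceil k^{\alpha_j}\rceil$ with distinct positive exponents and $k\to\infty$.

### B. Matching pennies

Let all actions be binary. The opponent receives $0$ if all players choose the same action, and $1$ otherwise. With two punishers, five levels occur.

| Punishers | $v_i^\star$ |
|---|---|
| at least one transparent | $1$ |
| both weak | $3/4$ |
| one strong, the other weak or strong | $1/2$ |
| one clairvoyant, the other weak or strong | $1-p^\star\approx0.19$ |
| both clairvoyant | $0$ |

Here $p^\star\in(1/2,1)$ solves $H(p^\star,1-p^\star)+(1-p^\star)\log3=\log2$.

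Only the fourth line needs comment. With $\mu=0$ and uniform $q$, formula (2) is the Lagrangian form of the online matching pennies problem of [10], whose value is $1-p^\star$. Conversely, let $P$ match $B$ with probability $p^\star$ and spread the remaining mass evenly. With uniform $r$, both brackets in (1) are then nonpositive for every $q$.

With two weak punishers and one strong punisher, (3) gives $1/2<v_i^\star\le3/4$. This lies strictly between the correlated minmax $1/2$ and the one-shot minmax $7/8$.

## IV. Extension to the critical scales

Along a subsequence, every punisher either belongs to a class or lies at a critical scale between two adjacent classes. Let $v_i^{+}$ be the value (2) with every critical punisher placed in the class of shorter recall. Let $v_i^{-}$ be the value with the opposite placement.

**Corollary IV.1.** *Along such a subsequence, $v_i^-\le\liminf v_i(\mathbf k)\le\limsup v_i(\mathbf k)\le v_i^+$.*

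This follows from Theorem II.3, because $v_i(\mathbf k)$ is nonincreasing in each punisher's recall.

## Appendix A. Achievability proof of Theorem II.3

We write $v^\star=v_i^\star$. We first reduce the problem to a coding problem whose length does not depend on $\mathbf k$, and then construct the codes.

### A. Frames

A player with bounded recall does not know the date, but he can write it in his own actions, as in [2], [4]. Fix integers $K\ge1$ and $N\ge K+4$. A player *keeps frames* if his actions consist of consecutive frames of length $F=(K+3)(N+1)+1$. Each frame contains, in order:

1. the marker $1^{N+1}0$;
2. a binary *name* of length $N$, followed by $0$;
3. a binary *clock word* of length $N$, followed by $0$;
4. $K$ *rounds* of $N$ unrestricted actions, each followed by $0$.

The name is a fixed word, needed only in Appendix D. Stages outside the rounds are *service stages*. A frame has at most $4N$ of them.

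The marker occurs only at the start of a frame, since every other run of ones has length at most $N$. Hence recall $2F$ suffices to know the position within the frame.

The player keeps a *clock of order $d$* if his clock words run cyclically through a de Bruijn sequence of order $d$ over $\{0,1\}^N$. Recall $(d+1)F$ then suffices to know the frame index modulo $2^{Nd}$. Initial memories are chosen to follow the same pattern.

### B. Leakage and posterior beliefs

A *protocol* of length $N$ consists of independent finite random seeds $\theta=(\theta_j)_{j\in\mathsf W\cup\mathsf S}$ and of an $N$-stage rule for each player in $\mathsf T\cup\mathsf W\cup\mathsf S$. Every rule may use the history of these $N$ stages. A transparent player uses no seed, a weak player uses his own seed, and a strong player may use all seeds.

The seeds, a pure $N$-stage strategy $\tau$ of the opponent, and a sequence $x^N$ determine a path. Let $\psi(\theta,\tau)$ be the minimum over $x^N$ of the average payoff of this path. The *value* of the protocol is $\max_\tau\mathbb E\,\psi(\theta,\tau)$. Concatenating independent copies does not increase the value, because $x^N$ can be chosen copy by copy.

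The next lemma resembles the principle of [11], that small leakage controls the posterior beliefs. See also [3].

**Lemma 1.** *Let $\theta^{(1)},\dots,\theta^{(L)}$ be independent seed vectors of a protocol with value $\bar v$. Let $V$ be any finite random variable, and let $\tau_l$ be a function of $(V,\theta^{(1)},\dots,\theta^{(l-1)})$. Then*
$$
\frac1L\sum_{l=1}^L\mathbb E\,\psi(\theta^{(l)},\tau_l)\le\bar v+\sqrt{\frac{I(\theta^{(1)},\dots,\theta^{(L)};V)}{2L}}.
$$

*Proof.* Let $\pi$ be the law of $\theta$, and let $\pi_l$ be the posterior law of $\theta^{(l)}$ given $V$ and the earlier seeds. By the chain rule, the mutual information equals $\sum_l\mathbb E\,D(\pi_l\|\pi)$. By Pinsker's inequality, the conditional expectation of $\psi(\theta^{(l)},\tau_l)$ is at most $\bar v+\sqrt{D(\pi_l\|\pi)/2}$. Average over $l$ and apply Jensen's inequality. ∎

**Lemma 2.** *If a protocol has value $\bar v$, then $\limsup v_i(\mathbf k)\le\bar v$.*

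*Proof.* Fix $\varepsilon>0$ and $K\ge4/\varepsilon$. By concatenation, assume $N\ge K+4$. Choose an integer $h$ such that every seed can be written with $hN$ bits, and a power of two $C\ge h/\varepsilon$. Choose a power of two $R$, depending on $\mathbf k$, with
$$
m=o(R),\qquad R\le m^2,\qquad R=o(k_j)\ \text{ for all }j\in\mathsf S\cup\mathsf X.
$$
A *period* consists of $R$ frames, and a *cycle* of $C$ periods.

**Strategies.** All punishers keep frames. Transparent players write zero clock words. The others keep a clock of the least order $d$ with $2^{Nd}\ge CR$. This is possible because $d=O(\log m)$, and it gives them their position in the cycle.

Before play, each weak or strong player draws $KR$ independent copies of his seed. He announces them in the rounds of the first $h$ periods of every cycle. Strong and clairvoyant players recall a whole cycle, so they can read all seeds. In every other period, the $l$-th round runs the protocol with the $l$-th seed vector. Transparent players apply their rule in every round.

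If $\mathsf X\ne\emptyset$, put $k^\star=\lfloor\min_{j\in\mathsf X}k_j/2\rfloor$. At the start of a round, call an entry of the opponent's table *known* if its argument and the opponent's next action appear in the preceding $k^\star$ stages. The clairvoyant players consider all paths of the round in which the other punishers follow the protocol and the opponent contradicts no known entry. They select a path of minimum payoff, breaking ties by a fixed order, and play its sequence $x^N$. If there is no such path, they play $0$.

These are independent mixed strategies with the required recalls.

**Prediction errors.** Fix a pure strategy of the opponent. We discard the finitely many stages at which some memory still contains padding. All known entries are then correct, so the paths considered include all paths that can really occur.

Call a round *ideal* if its path is the first minimizer among those that can really occur. If $\mathsf X=\emptyset$, every protocol round is ideal. Otherwise, a round is ideal whenever the selected path is realized.

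If the selected path is not realized, the round reveals an entry that was not known. This entry remains known for at least $k^\star/2$ stages. Hence an interval of $k^\star/2$ stages contains at most $|\mathcal A|^m$ non-ideal protocol rounds. Since $RF|\mathcal A|^m=o(k^\star)$, the long-run fraction of periods containing such a round is $o(1)$.

**Leakage.** Consider a period in which all rounds are ideal. Its play is determined by the seeds and by an initial condition, consisting of the opponent's memory and the frame index modulo $2^{Nd}$. The opponent's strategy in round $l$ depends only on this initial condition and on the first $l-1$ seed vectors.

Given the seeds, let $V$ be the initial condition that maximizes the total round payoff of such a period. The leakage satisfies
$$
I(\theta^{(1)},\dots,\theta^{(KR)};V)\le m\log|\mathcal A|+Nd\log2=o(R).
$$
By Lemma 1, the maximal average round payoff has expectation at most $\bar v+o(1)$. Service stages and announcements each occupy a fraction at most $\varepsilon$ of the time. The opponent therefore obtains at most $\bar v+2\varepsilon+o(1)$, uniformly in his table and initial memory. ∎

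### C. Random coding

Let $r_1,\dots,r_n$ be product distributions of $w$, and let $p_1,\dots,p_n$ be distributions of $(w,s)$, all with full support. Put $\kappa=\max_{t,w}1/r_t(w)$ and
$$
\Pi(w^n,s^n)=\prod_{t=1}^np_t(w_t,s_t),\qquad \Lambda_t=\prod_{t'\le t}\frac{p_{t'}(w_{t'},s_{t'})}{r_{t'}(w_{t'})},\qquad\Lambda_0=1.
$$

**Codebook.** For every $t$ and $s^{t-1}$, each weak player independently draws an action from his marginal of $r_t$. He plays it at stage $t$ if the strong players have played $s^{t-1}$. Thus each $s^n$ determines a sequence $w^n$, and hence a weight $\Lambda_n$.

**Encoding.** The strong players select $s^n$ with probability proportional to its weight. Their random choice, for every possible codebook, is stored in the seed of one of them.

This is a likelihood encoder [14] on a tree code. We analyze it with the Jensen argument of [15].

**Lemma 3.** *Let $0\le n_0\le n$. Assume that, for $t\le n_0$, $p_t$ is the product of $r_t$ and the uniform distribution of $s$. Then every pair $(w^n,s^n)$ is played with probability at least*
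$$
\frac{\Pi(w^n,s^n)}{1+(n+1)\kappa\max_{n_0\le t\le n}\Lambda_t}. \tag{5}
$$

*Proof.* Let $Z$ be the sum of all weights, and let $E$ be the event that $s^n$ produces $w^n$. Then $\mathbb P(E)=\prod_tr_t(w_t)$. The required probability is
$$
\mathbb P(E)\,\Lambda_n\,\mathbb E[1/Z\mid E]\ \ge\ \Pi(w^n,s^n)\big/\mathbb E[Z\mid E].
$$
Consider the sequences that first differ from $s^n$ at stage $t$. Their codebook entries after stage $t$ are independent of $E$. Their total conditional expected weight is therefore
$$
\Lambda_{t-1}\sum_{s\ne s_t}\frac{p_t(w_t,s)}{r_t(w_t)}.
$$
For $t\le n_0$, this equals $\Lambda_{t-1}-\Lambda_t$, and these terms sum to at most $1$. For $t>n_0$, it is at most $\kappa\Lambda_{t-1}$. The sequence $s^n$ itself contributes $\Lambda_n$. ∎

### D. Protocol without clairvoyant players

Assume $\mathsf X=\emptyset$. We use Theorem II.5, whose proof does not depend on this appendix. If $\mathsf S=\emptyset$, then (3) is attained by one action $z$ and one product distribution of $W$. This is already a protocol of length one.

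Otherwise, fix a small $\varepsilon>0$. Perturb an optimal solution so that $U$ has rational probabilities and each conditional law $Q_u$ of $(W,S)$ has full support. We may arrange that the payoff is at most $v^\star+\varepsilon$ and that (4) is violated by at most $\varepsilon$.

Apply Lemma 3 with $n_0=\lceil5\varepsilon n\rceil$ and with uniform distributions in the first $n_0$ stages. Afterwards, follow a periodic schedule $u(t)$ with the frequencies of $U$. The transparent players play $z_{u(t)}$. We set $p_t=Q_{u(t)}$, and $r_t$ is the product of its weak marginals.

We have $\Lambda_{n_0}\le2^{-n_0}\le e^{-3\varepsilon n}$. Under $\Pi$, the later increments of $\log\Lambda_t$ are independent and bounded. Their mean, averaged over the schedule, is
$$
\sum_{j\in\mathsf W}H(W_j|U)-H(W,S|U)\le\varepsilon .
$$
By Kolmogorov's inequality, $\max_{t\ge n_0}\Lambda_t\le e^{-\varepsilon n}$ with $\Pi$-probability tending to one. By (5), the total variation distance between the law of $(w^n,s^n)$ and $\Pi$ tends to zero.

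The punishers ignore the opponent's actions, and $\Pi$ is independent across stages. For large $n$, the protocol therefore has value at most $v^\star+7\varepsilon$.

### E. Protocol with clairvoyant players

Assume $\mathsf X\ne\emptyset$, and fix $0<\varepsilon\le1/3$. The opponent may react to the signals that are meant to describe his own future actions. We therefore count favorable paths, and let the clairvoyant players search for one.

**Menu.** Fix $\nu=(\lambda,\mu)\in[0,1/\varepsilon]^2$, and choose $(z,r)$ with $\max_q\min_P\Psi_{z,r}(qP)<v^\star+\varepsilon$. For $P$ and a distribution $p$ of $(w,s)$, both with full support, put
$$
\delta(b,y)=\Big(\log\frac{P(y|b)}{p(w,s)},\ \log\frac{P(y|b)}{r(w)}\Big).
$$
The function $\mathbb E_{qP}[g+\langle\nu,\delta\rangle]$ is linear in $q$ and jointly convex in $(P,p)$. Its infimum over $(P,p)$ is $\min_P\Psi_{z,r}(qP)$. By the minimax theorem [16], there is a pair $(P,p)$ such that
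$$
\sum_yP(y|b)\big[g(b,z,y)+\langle\nu,\delta(b,y)\rangle\big]<v^\star+\varepsilon\qquad\text{for every }b. \tag{6}
$$

This condition is open in $\nu$. By compactness, there is a finite menu $\mathcal C$ of tuples $(z,r,p,P)$, and a map $\nu\mapsto c(\nu)\in\mathcal C$ for which (6) holds. Let $\beta\ge1$ bound $\|\delta\|_2$, and let $\kappa$ bound $1/r(w)$, over the whole menu.

**Choice from the menu.** Put $\eta=\varepsilon/\beta^2$ and $J=\lceil2\beta^2/\varepsilon^4\rceil$. Divide $n=J\ell$ stages into $J$ blocks of length $\ell$. Block $a$ uses the item $c(\nu_a)$, starting from $\nu_1=0$. Let $\bar g_a$ and $\bar\delta_a$ be the averages of $g$ and $\delta$ in this block. As in [17], let $\nu_{a+1}$ be the projection of $\nu_a+\eta\bar\delta_a$ onto $[0,1/\varepsilon]^2$. The current item is thus a function of the public history.

For every $\nu$ in the square,
$$
\langle\nu-\nu_a,\bar\delta_a\rangle\le\frac{\|\nu_a-\nu\|^2-\|\nu_{a+1}-\nu\|^2}{2\eta}+\frac{\eta\beta^2}2 .
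$$
The sum over any interval of blocks is at most $1/(\eta\varepsilon^2)+J\eta\beta^2/2\le\varepsilon J$.

Call a path *good* if $\bar g_a+\langle\nu_a,\bar\delta_a\rangle\le v^\star+2\varepsilon$ for every $a$. On a good path, every interval $\mathcal J$ of blocks satisfies
$$
\sum_{a\in\mathcal J}\big(\bar g_a+\langle\nu,\bar\delta_a\rangle\big)\le J(v^\star+3\varepsilon)\le2J .
$$
Take successively $\nu=0$, $\nu=(1/\varepsilon,0)$ and $\nu=(0,1/\varepsilon)$. An incomplete block contributes at most $\beta\ell\le\varepsilon n$ to either coordinate of $\delta$. Hence, for all $0\le t\le n$,
$$
\frac1n\sum_{t'\le n}g_{t'}\le v^\star+3\varepsilon,\qquad
\sum_{t'>t}\delta_{1,t'}\le3\varepsilon n,\qquad
\sum_{t'\le t}\delta_{2,t'}\le3\varepsilon n. \tag{7}
$$

Fix a pure strategy $\tau$ of the opponent. For the analysis only, let $\mathbb P^\star$ be the law under which the transparent players play the current $z$, the opponent follows $\tau$, and $y_t$ is drawn from the current $P(\cdot|b_t)$. By (6) and Azuma's inequality, good paths have total $\mathbb P^\star$-probability at least $1/2$ when $\ell$ is large, uniformly in $\tau$.

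**One epoch.** The transparent players play the current $z$. Each weak player holds independent codebook entries for every menu item, and uses those of the current item. The strong players guess the sequence of $J$ items uniformly at random. They then select $s^n$ as in Lemma 3, with $n_0=0$, using the entries and distributions of the guessed items.

Consider a good path $\omega$ in the support of $\mathbb P^\star$, and suppose that the clairvoyant players play its sequence $x^n$. If the guess equals the item sequence of $\omega$ and the encoder outputs the pair $(w^n,s^n)$ of $\omega$, then, by induction on the stage, the realized path is $\omega$. Moreover,
$$
\frac{\Pi(w^n,s^n)}{\Lambda_t}=\mathbb P^\star(\omega)\exp\Big(-\sum_{t'\le t}\delta_{2,t'}-\sum_{t'>t}\delta_{1,t'}\Big).
$$
By (5) and (7), the path $\omega$ is realized with probability at least
$$
\frac{e^{-6\varepsilon n}}{|\mathcal C|^J(n+2)\kappa}\ \mathbb P^\star(\omega).
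$$

Append $n_1=\lceil10\varepsilon n\rceil$ *free* stages, in which the clairvoyant players may play anything and the other punishers play $0$. These $n+n_1$ stages form an *epoch*. Let $G$ be the number of sequences $x^{n+n_1}$ for which the first $n$ stages form a good path. Summing over $\omega$ gives
$$
\mathbb E\,G\ge\frac{2^{n_1}e^{-6\varepsilon n}}{2|\mathcal C|^J(n+2)\kappa}\ge2 \tag{8}
$$
for large $\ell$, uniformly in $\tau$. Fix such an $\ell$ with $n\ge2/\varepsilon$. Then $G$ is bounded by a constant $G_{\max}$.

**Search.** The protocol consists of $n_2$ free stages followed by $n_2$ epochs. For each epoch, and each possible sequence of earlier clairvoyant actions, the players hold an independent copy of the epoch's seeds.

Fix the opponent's strategy. The initial free stages provide $2^{n_2}$ distinct clairvoyant sequences. Suppose that, at the start of an epoch, we hold $2^{n_2}$ distinct sequences along which all earlier epochs were good.

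Given the seeds of the earlier epochs, their numbers of good continuations are independent, and each has mean at least $2$ by (8). By Hoeffding's inequality, there are at least $2^{n_2}$ good continuations in total, except with probability $\exp(-2^{n_2+1}/G_{\max}^2)$.

For large $n_2$, with probability at least $1-\varepsilon$, some clairvoyant sequence therefore makes every epoch good. By (7), the protocol has value at most
$$
v^\star+3\varepsilon+\frac{n_1+1}n+\varepsilon\le v^\star+15\varepsilon.
$$

In all cases, Lemma 2 now gives $\limsup v_i(\mathbf k)\le v^\star$. ∎

## Appendix B. Converse proof of Theorem II.3

Fix $\lambda,\mu\ge0$ and $\varepsilon>0$, and write $\Phi=\Phi(\lambda,\mu)$. Fix independent mixed strategies $(\sigma_j)_{j\ne i}$. All estimates below are uniform in these strategies.

### A. Strategy of the opponent

By compactness, there is a finite set $\mathcal R$ of product distributions with full support such that every product distribution $\rho$ of $w$ satisfies $\rho\le e^\varepsilon r$ for some $r\in\mathcal R$.

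A *context* is a pair $c=(z,r)$ with $r\in\mathcal R$. Let $\mathcal C$ now denote the set of contexts, and let $q_c$ attain the maximum in (2). By continuity, there is $\zeta>0$ such that
$$
\|Q_B-q_c\|_1\le\zeta\quad\Longrightarrow\quad\Psi_c(Q)\ge\Phi-\varepsilon. \tag{9}
$$

Take $K\ge4\log|\mathcal A|/\varepsilon$, and let $N$ be the largest integer with $2F\le m$. Then $N=\Theta(m)$. The opponent keeps frames and a clock of order one. A cycle of this clock contains $L=K2^N$ rounds.

Before play, for each of the $L$ rounds and each context $c$, he independently draws a list of $N$ i.i.d. actions with law $q_c$. At each stage of a round, he computes a context from the history of that round, and plays the first unused action of the corresponding list. The lists are reused in every cycle. The context is computed as follows.

**Transparent players.** If the current memory of $j\in\mathsf T$ has already appeared within the round, the opponent forecasts the action that followed it. Otherwise he forecasts $0$. The resulting forecast $\hat z_t$ is wrong at no more than
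$$
\sum_{j\in\mathsf T}\big(k_j+|\mathcal A|^{k_j}\big)=o(N)
$$
stages of the round.

**Weak players.** For $j\in\mathsf W$, consider a fictitious player whose table is drawn according to $\sigma_j$ and whose memory at the start of the round is independent and uniform. Let $\rho_{j,t}$ be the law of his next action, given that his earlier actions agree with the round's history. Choose it arbitrarily if this event has probability zero.

For any fixed path, the probability that the real table $\phi_j$ agrees with the path for *some* initial memory is at most
$$
|\mathcal A|^{k_j}\prod_{t=1}^N\rho_{j,t}(w_{j,t}). \tag{10}
$$
By a fixed rule, choose $r_t\in\mathcal R$ with $\prod_j\rho_{j,t}\le e^\varepsilon r_t$. The context is $c_t=(\hat z_t,r_t)$.

This defines a mixed strategy with recall $m$.

### B. Information constraints

We use the following counting fact. Suppose that each label $e_t$ is a function of the earlier symbols $a^{t-1}$. Then at most $e^{nH(A|E)}$ sequences $a^n$ give the pairs $(e_t,a_t)$ a prescribed empirical distribution, where the entropy is computed under that distribution. Indeed, drawing each $a_t$ from the empirical conditional law given $e_t$ assigns probability $e^{-nH(A|E)}$ to every such sequence.

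For the path of one round, let $N_c$ be the number of stages with context $c=(z_c,r_c)$. Let $\hat Q_c$ be the empirical distribution of $(b_t,y_t)$ at these stages, with entropies $\hat H_c$ and expectation $\hat{\mathbb E}_c$. The counts $(N_c\hat Q_c)_c$ take at most $\Upsilon=(N+1)^{|\mathcal C||\mathcal A|}$ values. Define
$$
\Delta_1=\sum_cN_c\big[\hat H_c(W,S)-\hat H_c(Y|B)\big],\qquad
\Delta_2=\sum_cN_c\Big[\hat{\mathbb E}_c\log\frac1{r_c(W)}-\hat H_c(Y|B)\Big].
$$

**First constraint.** Strong players can store information across rounds, so we count over a whole cycle. Fix the tables and cycle-initial memories of $\mathsf T\cup\mathsf W\cup\mathsf S$. Fix also the clairvoyant actions at service stages, for which there are at most $|\mathcal A|^{4LN/K}\le e^{\varepsilon LN}$ choices. The path is then determined by the symbols $(b_t,x_t)$ at round stages.

Use as label the round number together with $(c_t,w_t,s_t)$. The number of paths with prescribed counts in every round is at most
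$$
\exp\sum_{\text{rounds}}\sum_cN_c\hat H_c(B,X|W,S).
$$
Distinct stages use distinct list entries. Hence a given path agrees with the opponent's lists with probability
$$
\prod_tq_{c_t}(b_t)\le\exp\Big(-\sum_{\text{rounds}}\sum_cN_c\hat H_c(B)\Big).
$$
The product of these two bounds is $\exp(-\sum_{\text{rounds}}\Delta_1)$. By the union bound,
$$
\sum_{\text{rounds}}\Delta_1\le2\varepsilon LN \tag{11}
$$
holds simultaneously for all cycle-initial memories and all clairvoyant actions, except with probability at most
$$
|\mathcal A|^{\sum_{j\in\mathsf T\cup\mathsf W\cup\mathsf S}k_j}\ \Upsilon^L\,e^{-\varepsilon LN}=o(1).
$$
Here we used $\log\Upsilon=o(N)$, and $k_j=o(L)$ for every non-clairvoyant punisher.

**Second constraint.** Fix one round, its lists, and the tables and round-initial memories of the transparent players. The path is determined by $y^N$. With labels $(c_t,b_t)$, at most $\exp\sum_cN_c\hat H_c(Y|B)$ paths have prescribed counts.

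The weak tables are independent. By (10), a given path agrees with all of them, for some initial memories, with probability at most
$$
|\mathcal A|^{\sum_{j\in\mathsf W}k_j}\,e^{\varepsilon N}\prod_tr_t(w_t).
$$
Consequently,
$$
\Delta_2\le2\varepsilon N \tag{12}
$$
holds simultaneously for all round-initial memories and all strong and clairvoyant actions, except with probability at most
$$
|\mathcal A|^{\sum_{j\in\mathsf T\cup\mathsf W}k_j}\ \Upsilon\,e^{-\varepsilon N}=o(1).
$$

### C. Conclusion

Call one of the $L$ rounds *exceptional* if this simultaneous form of (12) fails. Also call it exceptional if, for some $c$, its list has a prefix of length at least $\sqrt N$ whose empirical distribution is farther than $\zeta$ from $q_c$. Both properties depend only on the tables and the lists. By the preceding estimate and Hoeffding's inequality, the fraction $\xi$ of exceptional rounds satisfies $\mathbb E\,\xi=o(1)$.

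In any other round, (9) applies to each context with $N_c\ge\sqrt N$. Therefore
$$
\sum_tg(b_t,\hat z_t,y_t)+\lambda\Delta_1+\mu\Delta_2=\sum_cN_c\Psi_c(\hat Q_c)\ge N(\Phi-\varepsilon)-O(\sqrt N).
$$
Using (12) and the accuracy of $\hat z_t$, we obtain
$$
\sum_tg(b_t,z_t,y_t)+\lambda\Delta_1\ge N\big(\Phi-(1+2\mu)\varepsilon-o(1)\big).
$$
In an exceptional round, the left side is at least $-\lambda N\log|\mathcal A|$.

Now sum over the rounds and use (11). Service stages occupy a fraction at most $\varepsilon$ of the time. With probability $1-o(1)$, *every* cycle therefore has average payoff at least
$$
\Phi-(2+2\lambda+2\mu)\varepsilon-\xi\,(1+\lambda\log|\mathcal A|)-o(1).
$$
Taking expectations and letting $\varepsilon\to0$ gives $\liminf v_i(\mathbf k)\ge\Phi(\lambda,\mu)$. The supremum over $(\lambda,\mu)$ completes the proof. ∎

## Appendix C. Proof of Theorem II.5

For a distribution $Q$ of $Y=(W,S)$, put
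$$
\Gamma(Q)=\sum_{j\in\mathsf W}H(W_j)-H(Y),\qquad
\varphi(\mu)=\min_{z,Q}\Big[\max_b\mathbb E_Q\,g(b,z,Y)+\mu\Gamma(Q)\Big].
$$
In (2), take $P(\cdot|b)=Q$ and let $r$ approach the product of the weak marginals of $Q$. This gives $\Phi(\lambda,\mu)\le\varphi(\mu)$.

Conversely, given $(q,P)$, let $Q$ be the marginal of $Y$ and let $I=I(Y;B)$. Pinsker's inequality gives
$$
\Psi_{z,r}(qP)\ge\mathbb E_{q\times Q}\,g+\mu\Big[\mathbb E_Q\log\frac1{r(W)}-H(Y)\Big]+\lambda I-\sqrt{I/2}.
$$
For $\lambda>0$, the last two terms sum to at least $-1/(8\lambda)$. The remaining expression is linear in $q$ and convex in $Q$, so $\max_q$ and $\min_Q$ can be exchanged. Since $\mathbb E\log(1/r(W))\ge\sum_jH(W_j)$, we obtain $\Phi(\lambda,\mu)\ge\varphi(\mu)-1/(8\lambda)$. Thus $v_i^\star=\sup_\mu\varphi(\mu)$.

Let $\mathcal K\subset\mathbb R^2$ be the compact convex hull of the points $\big(\max_b\mathbb E_Qg(b,z,Y),\Gamma(Q)\big)$. By the minimax theorem,
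$$
\sup_{\mu\ge0}\ \min_{(a,a')\in\mathcal K}(a+\mu a')=\min\{a:(a,a')\in\mathcal K,\ a'\le0\}.
$$
By Carathéodory's theorem, a minimizer is a mixture of at most three such points. This is (3)–(4). ∎

## Appendix D. Proof of Theorem III.1

Every equilibrium payoff is feasible and gives player $i$ at least $v_i(\mathbf k)$. By Theorem II.3, all limit points belong to the stated set.

Conversely, the rational convex combinations $f$ of stage payoffs with $f_i>v_i^\star$ for all $i$ are dense in that set. By compactness, it suffices to show that each such $f$ eventually belongs to $\mathcal E(\mathbf k)$.

Choose a periodic path with average payoff $f$. For each $i$, choose a punishment from Lemma 2 that eventually holds $i$ strictly below $f_i$. By concatenation, all punishments can use the same $K$ and $N$, with $N$ exceeding both the period of the path and the number of players. When punishing $i$, the players use a name that encodes $i$.

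The initial memories follow the periodic path. The players follow this path until one of them deviates. At the next stage, the others start the corresponding punishment at frame zero and continue it forever.

We check that these strategies have the required recalls on all histories with at most one deviating player. The marker cannot occur in a player's actions on the periodic path, because its period is at most $N$. There are two cases.

- The player's memory contains no complete marker and name of his own. Then any deviation occurred within the last $F$ stages. The older part of his memory gives the phase of the path, so he can determine whether, when and by whom it was left.
- His memory contains a complete marker and name of his own. These give the punished player and the position in the frame. If he keeps a clock of order $d$, his recall eventually exceeds $(d+2)F$. His memory then either contains $d$ complete frames, from which he reads the index, or contains the start of the punishment, from which he counts.

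A pure deviation either never leaves the path, or first leaves it at a time independent of the seeds. In the second case, the bound of Lemma 2 applies, because it is uniform in the opponent's table and memory. The deviator then obtains less than $f_i$. Hence the profile is a Nash equilibrium with payoff $f$. ∎
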